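\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\overline{\Omega}}
\newcommand{\pa}{\partial}
\newcommand{\D}{\nabla}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\inn}[2]{\langle {#1},{#2}\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
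\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Translating graphs with small contact angle]{An eigenvalue problem for translating graphs with small contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{mean curvature flow, contact angle, translating solution, eigenvalue problem}

\begin{document}

\begin{abstract}
We prove that the Altschuler--Wu convergence theorem for the mean curvature flow of graphs holds over every smooth, bounded, mean convex domain, in every dimension, when the contact angle is small. We also find the asymptotic speed of the limiting translator. For arbitrary smooth bounded domains, we give a geometric condition for the existence of a translator at small angles, and show that it is necessary and sufficient on an open dense set of domains. The main analytic tool is a gradient estimate for approximate problems that is uniform in both the approximation parameter and the angle.
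\end{abstract}

\maketitle

\section{Introduction}
Let $\Om\subset\R^n$, $n\ge2$, be a bounded, connected open set with smooth boundary. We write $N$ for the outward unit normal of $\pa\Om$ and $H$ for the sum of its principal curvatures, so that $H>0$ for a ball. Given a smooth function $\theta:\pa\Om\to(0,\pi)$, we look for a number $\la$ and a function $w\in C^\infty(\bOm)$ such that
\begin{align}\label{eq:main}
Q[w]=\la\quad\text{in }\Om,\qquad \cB[w]=\cos\theta\quad\text{on }\pa\Om,
\end{align}
where
\begin{align*}
Q[w]=\sqrt{1+|Dw|^2}\,\dv\frac{Dw}{\sqrt{1+|Dw|^2}},\qquad \cB[w]=\frac{\inn{Dw}{N}}{\sqrt{1+|Dw|^2}}.
\end{align*}
The problem is invariant under adding constants to $w$, and $\la$ is called its eigenvalue.

Problem \eqref{eq:main} governs the long-time behavior of the mean curvature flow of graphs that meet the cylinder $\pa\Om\times\R$ at the angle $\theta$:
\begin{align}\label{eq:flow}
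u_t=Q[u]\quad\text{in }\Om\times(0,\infty),\qquad \cB[u]=\cos\theta\quad\text{on }\pa\Om\times(0,\infty).
\end{align}
This flow exists for all time by Guan \cite{Guan}; see also \cite{Zhou}. A solution of \eqref{eq:main} gives the translator $w+\la t$. Casteras, Heinonen, Holopainen, and de Lira \cite[Theorem 1.1]{CHHL} proved that, whenever \eqref{eq:main} has a solution, $u(\cdot,t)-\la t$ converges uniformly to $w$ plus a constant for every smooth solution $u$ of \eqref{eq:flow}. The convergence question for \eqref{eq:flow} is thus the solvability question for \eqref{eq:main}.

For $\theta\equiv\pi/2$, convergence to a constant is due to Huisken \cite{Huisken}. For $n=2$, Altschuler and Wu \cite{AW} solved \eqref{eq:main} and proved convergence when the curvature of $\pa\Om$ exceeds the absolute value of the tangential derivative of $\theta$. The extension of their theorem to higher dimensions and to non-convex domains has been pursued since then. Gao, Ma, Wang, and Weng \cite{GMWW} treated uniformly convex domains in $\R^n$ with $\theta$ close to $\pi/2$. Their result has Riemannian \cite{CHHL}, forced \cite{GLX}, and anisotropic \cite{CY} versions. Non-convex domains are allowed in \cite{GLX} if a large driving force is added to the equation. The corresponding Neumann problem on uniformly convex domains was solved in \cite{MWW}. To our knowledge, apart from special domains such as balls, all published existence results for \eqref{eq:main} with $n\ge3$ need a nearly vertical angle.

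Our subject is the opposite regime, where the graph is nearly tangent to the cylinder and the boundary condition loses its uniform obliqueness. Throughout, we fix a smooth positive function $a$ on $\R^n$ and set
\begin{align*}
\theta=\de a,\qquad H_*=\max_{\pa\Om}\frac{H}{a}>0,
\end{align*}
with $\de>0$ small. Constant angles correspond to $a\equiv1$.

\begin{theorem}\label{thm:main}
Let $n\ge2$. Suppose that $H\ge0$ on $\pa\Om$, or that the set $\{H>0\}$ is connected. Then there is $\de_0=\de_0(\Om,a)>0$ such that, for $0<\de<\de_0$, problem \eqref{eq:main} has exactly one solution $(w_\de,\la_\de)$ with $\max w_\de=0$. For every smooth solution $u$ of \eqref{eq:flow}, $u(\cdot,t)-\la_\de t$ converges uniformly to $w_\de$ plus a constant. Moreover,
\begin{align}\label{eq:speed}
\lim_{\de\to0}\de\la_\de=H_*.
\end{align}
If $H>0$ on all of $\pa\Om$, then, as $\de\to0$, $-w_\de/\la_\de$ converges uniformly to the arrival time of the level set mean curvature flow starting from $\pa\Om$.
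\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item The theorem covers all smooth bounded convex domains. It also covers many non-convex ones, even for $n=2$; an example is a disk with finitely many convex holes.
\item In every dimension, existence can fail when $\{H>0\}$ has two components. See Example \ref{ex}.
\item Replacing $w$ by $-w$ gives the corresponding results for angles near $\pi$. Intermediate angles are not treated in this paper.
\end{enumerate}
\end{remark}

Theorem \ref{thm:main} comes from a criterion that applies to arbitrary domains. For a smooth function $\rho$ with $D\rho\neq0$, let
\begin{align*}
\cM[\rho]=|D\rho|\dv\frac{D\rho}{|D\rho|}=\Delta\rho-\frac{D^2\rho(D\rho,D\rho)}{|D\rho|^2}.
\end{align*}
We say that $\rho$ \emph{touches} a closed set $F$ at $x\in F$ if $\rho$ is smooth near $x$, $\rho|_F$ has a local maximum at $x$, $D\rho(x)\ne0$, and $\cM[\rho](x)>0$. A \emph{peak} is a point of $\pa\Om$ where $H/a=H_*$.

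\begin{definition}\label{def:trap}
\begin{enumerate}[(i)]
\item A nonempty closed set $F\subset\bOm$ is a \emph{trap} if, whenever $\rho$ touches $F$ at $x$, we have $x\in\pa\Om$ and $D\rho(x)=|D\rho(x)|N(x)$.
\item $\Om$ is \emph{unobstructed} if every trap contains every peak.
\item $\Om$ is \emph{strictly obstructed} if there is a nonempty smooth domain $\Om'\subset\Om$ such that $\overline{\Om'}$ contains no peak and the mean curvature of $\pa\Om'$ is negative on the closure of $\pa\Om'\cap\Om$.
\end{enumerate}
\end{definition}

Roughly speaking, the boundary of a trap has nonpositive mean curvature inside $\Om$ and meets $\pa\Om$ tangentially. The interior condition is of the kind that defines White's $(n-1,0)$ sets \cite{White}.

\begin{theorem}\label{thm:2}
Let $n\ge2$.
\begin{enumerate}[(i)]
\item If $\Om$ is unobstructed, then \eqref{eq:main} is solvable for all sufficiently small $\de$, and \eqref{eq:speed} holds.
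\item If $\Om$ is strictly obstructed, then it is not unobstructed, and for all sufficiently small $\de$ problem \eqref{eq:main} has no solution.
\item The domains covered by neither (i) nor (ii) form a nowhere dense set in the $C^\infty$ topology.
\end{enumerate}
Hence, on an open dense set of domains, \eqref{eq:main} is solvable for small $\de$ if and only if $\Om$ is unobstructed.
\end{theorem}

Our approach is taken from Lee's work \cite{Lee} on the eigenvalue problem for prescribed $\sigma_k$-curvature. Lee breaks the scale invariance by changing an exponent, and normalizes the resulting solutions. Estimates uniform in the exponent then give a limit that is only known to be nonnegative. A separate geometric argument, based there on symmetry, shows that the limit is positive, and regularity is recovered afterwards.

Here the approximate equation is $Q[u]=\e u$, as in \cite{AW,GMWW}. In place of a direct bound for $Du$, we apply Lee's scheme to $v=e^{K(u-\max u)}$. This function is Lipschitz uniformly in $\e$, and its trace on $\pa\Om$ is Lipschitz uniformly in $\de$ as well. The auxiliary function behind the estimate is that of Korevaar \cite{Korevaar} and Guan \cite{Guan}, also used in \cite{Zhou,CHHL}. The new point is that $K$ can be chosen independently of $\de$. Limits of $v$ that vanish somewhere are analogous to the generalized traveling waves of Cesaroni and Novaga \cite{CN}. We show that their zero sets converge, as $\de\to0$, to a trap that misses a peak.

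Section \ref{sec:pre} contains notation and elementary comparison arguments. The gradient estimates are proved in Section \ref{sec:grad}, and the eigenvalue is estimated in Section \ref{sec:eig}. Section \ref{sec:trap} studies traps. The two theorems are proved in Section \ref{sec:pf}.

\section{Preliminaries}\label{sec:pre}
Fix $R\ge1$ with $\bOm\subset B_R(0)$. We always assume $0<\e\le R^{-2}$, $\de\le1$, and $\de a\le\pi/4$ on $\bOm$. We write $W=\sqrt{1+|Du|^2}$.

For a fixed tangential gradient, $\cB[u]$ is strictly increasing in $\inn{Du}{N}$. Hence, if $u-U$ has a local maximum relative to $\bOm$ at $x$, then
\begin{align}\label{eq:comp}
Q[u](x)\le Q[U](x)\quad\text{if }x\in\Om,\qquad \cB[u](x)\ge\cB[U](x)\quad\text{if }x\in\pa\Om.
\end{align}
The opposite inequalities hold at a local minimum.

Most of our barriers have the form $U=\sigma\log\rho$ with a constant $\sigma\ne0$. Where $\rho>0$ and $D\rho\neq0$, put $p=\sigma/\rho$ and $\xi=D\rho/|D\rho|$. Then
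\begin{align*}
Q[U]=p\cM[\rho]+\frac{pD^2\rho(\xi,\xi)-\sigma^{-1}p^2|D\rho|^2}{1+p^2|D\rho|^2},
\end{align*}
and therefore
\begin{align}\label{eq:log}
\Big|Q[\sigma\log\rho]-\frac{\sigma}{\rho}\cM[\rho]\Big|\le\frac{1}{|\sigma|}+\frac{|D^2\rho|}{|D\rho|}.
\end{align}

Let $d_*$ be the signed distance to $\pa\Om$, positive in $\Om$. Choose $d_0>0$ so that $d_*$ and the nearest point projection $\Pi$ onto $\pa\Om$ are smooth on $\{|d_*|<3d_0\}$. Take a smooth function $\alpha:\R\to[0,\pi/2]$ equal to $0$ on $(-\infty,d_0]$ and to $\pi/2$ on $[2d_0,\infty)$, and set
\begin{align*}
d=\int_0^{d_*}\cos\alpha(t)\,dt,\qquad\omega=\sin\alpha(d_*).
\end{align*}
These functions are smooth near $\bOm$, and $1-|Dd|^2=\omega^2$. In the collar $\{0\le d\le d_0\}$ we have $d=d_*$ and
\begin{align}\label{eq:d}
Dd=-N\circ\Pi,\qquad D^2d(Dd,\cdot)=0,\qquad-\Delta d=\sum_{i=1}^{n-1}\frac{\kappa_i}{1-\kappa_id}\ge H\circ\Pi,
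\end{align}
where $\kappa_i$ are the principal curvatures at the projected point.

The approximate problem is
\begin{align}\label{eq:approx}
Q[u]=\e u\quad\text{in }\Om,\qquad\cB[u]=\beta\quad\text{on }\pa\Om.
\end{align}
We use the following standard fact. Consider $C^{2,\gamma}$ solutions of $Q[u]=\e u+c$, $\cB[u]=\beta$, with $\beta$ in a bounded subset of $C^\infty(\pa\Om)$. Then a bound for $|c|+\|u\|_{C^1(\bOm)}$ implies a bound for $u$ in every $C^m(\bOm)$, uniformly in $\e$. This follows from the H\"older gradient estimate for conormal problems \cite[Chapter 10]{LU} and Schauder theory.

\begin{proposition}\label{prop:unique}
If $(w_1,\la_1)$ and $(w_2,\la_2)$ solve \eqref{eq:main}, then $\la_1=\la_2$ and $w_1-w_2$ is constant.
\end{proposition}

\begin{proof}
Say $\la_1\ge\la_2$. Then $z=w_1-w_2$ is a subsolution of a linear elliptic equation without zero order term. At a boundary maximum point of $z$ the tangential gradients of $w_1$ and $w_2$ agree, so the boundary condition gives $\inn{Dz}{N}=0$. By the strong maximum principle and the Hopf lemma, $z$ is constant. Hence $\la_1=\la_2$.
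\end{proof}

\begin{lemma}\label{lem:C0}
Let $u$ solve \eqref{eq:approx} with $\beta=t\cos\theta$, $0\le t\le1$. Then $|\e u|\le C(\Om,\theta)$. If $t=1$, then $\e u\ge c_0/\de$, where $c_0=(5R\max_{\bOm}a)^{-1}$.
\end{lemma}

\begin{proof}
For a large constant $T$ we have $\cB[Td]<\beta<\cB[-Td]$. By \eqref{eq:comp}, the maximum of $u+Td$ is attained at an interior point, where $\e u\le Q[-Td]$. This bounds $\e u$ from above on $\bOm$. The minimum of $u-Td$ gives the lower bound.

Let $t=1$ and $U=c_0|x|^2/\de$. Then $|DU|<1/(2\theta)\le\cot\theta$, so $\cB[U]<\cos\theta$. Also $Q[U]\ge2c_0/\de$. Thus $u-U$ attains its minimum at an interior point, where $\e u\ge2c_0/\de$. Since $\e\osc U\le c_0/\de$, the claim follows.
\end{proof}

\section{Gradient estimates uniform in $\e$ and $\de$}\label{sec:grad}
In the next two lemmas, $u$ is a smooth solution of \eqref{eq:approx}, and $\beta\in C^\infty(\bOm)$ is any function with $0\le\beta<1$ such that, for some $\de\in(0,1]$ and $\Lambda\ge1$,
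\begin{align}\label{eq:beta}
\Lambda^{-1}\de\le s:=\sqrt{1-\beta^2}\le\Lambda\de,\qquad|D\beta|+|D^2\beta|\le\Lambda\de^2.
\end{align}
The constants $C$ in these lemmas depend only on $\Om$ and $\Lambda$.

Let $\Sigma$ be the graph of $u$, and put $e=e_{n+1}$, $\nu=(-Du,1)/W$, and $\psi=\inn{\nu}{e}=1/W$. Functions and vector fields on $\bOm$ are extended to be independent of $x_{n+1}$. We denote differentiation along $\Sigma$ by $\D$ and projection onto $T\Sigma$ by $\top$. In an orthonormal frame $\tau_i$ of $\Sigma$, the second fundamental form is defined by $\D_i\nu=-A_{ij}\tau_j$. Thus
\begin{align*}
\D u=e-\psi\nu,\qquad\D_j\psi=-A_{ij}\D_iu,\qquad\tr A=\e u\psi.
\end{align*}
For positive constants $L$ and $K$, define
\begin{align*}
Z=-\beta Dd,\qquad\phi=1+\inn{\nu}{Z}+L\de d,\qquad P=\log\phi-\log\psi+Ku.
\end{align*}
With $m=1-|Z|^2=s^2+(\beta\omega)^2$, we have $2\phi=|\nu+Z|^2+m+2L\de d$. Since $Z^\top=(\nu+Z)^\top$ and $\psi=\inn{\nu+Z}{e}$, it follows that
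\begin{align}\label{eq:small}
|\nu+Z|,\ |Z^\top|,\ \psi,\ s,\ \beta\omega\ \le\ \sqrt{2\phi}.
\end{align}
In particular, $\de\le C\sqrt\phi$.

\begin{lemma}\label{lem:bdry}
There is $L=L(\Om,\Lambda)$ such that, for every $K>0$, we have $W\le K/\de$ at any maximum point of $P$ that lies on $\pa\Sigma$.
\end{lemma}

\begin{proof}
Extend $N$ as $-Dd$. On $\pa\Sigma$ we have $\inn{\nu}{N}=-\beta$ and $\phi=s^2$. The unit vector $\bar\nu=(\nu+\beta N)/s$ is orthogonal to $N$ and to $\pa\Sigma$. The outward conormal of $\Sigma$ is $\mu=sN+\beta\bar\nu$, and $N^\top=s\mu$. The vector $e'=e-(\psi/s)\bar\nu$ is tangent to $\pa\Sigma$, and $\D u=e'+(\beta\psi/s)\mu$.

Put $q=\inn{D_{\bar\nu}N}{\bar\nu}$. Differentiating $\inn{\nu}{N}=-\beta$ along $e'$, and using $D_eN=0$ and $D_e\beta=0$, we get
\begin{align*}
sA(e',\mu)=\inn{\nu}{D_{e'}N}+D_{e'}\beta=-\frac{\psi}{s}\big(sq+D_{\bar\nu}\beta\big).
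\end{align*}
Since $\D_\mu\psi=-A(\mu,\D u)$, this gives
\begin{align*}
s\D_\mu\log\psi=-\beta A(\mu,\mu)+q+s^{-1}D_{\bar\nu}\beta.
\end{align*}
Next, $\inn{\nu}{D_\mu N}=\beta sq$ and $D_\mu d=-s$, so
\begin{align*}
s\D_\mu\log\phi=-\beta A(\mu,\mu)+\beta^2q-s^{-1}\beta D_\mu\beta-L\de.
\end{align*}
At a boundary maximum point we therefore have, by \eqref{eq:beta},
\begin{align*}
0\le s\D_\mu P=-s^2q-\frac{\beta D_\mu\beta+D_{\bar\nu}\beta}{s}-L\de+K\beta\psi\le(C-L)\de+K\psi.
\end{align*}
The choice $L=C+1$ proves the lemma.
\end{proof}

We fix this $L$. Let $S_{ij}=\inn{D_{\tau_i}Z}{\tau_j}$ and $E_{ij}=A_{ij}-S_{ij}$. The point of the next lemma is that its error term has order $\de^{-1}$, although $\phi$ may be as small as $\de^2$.

\begin{lemma}\label{lem:int}
At an interior maximum point of $P$,
\begin{align}\label{eq:int}
0\ge\frac{|E|^2}{\phi}-\frac{C}{\de}+\frac{2K}{\phi}\inn{\D\phi}{\D u}+K^2(1-\psi^2)+K\e u
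\end{align}
and
\begin{align}\label{eq:cross}
|\inn{\D\phi}{\D u}|\le\sqrt{2\phi}\,|E|+C\phi.
\end{align}
If $\de=1$, then also $|\inn{\D\phi}{\D u}|\le C\psi(|E|+K+1)$ at that point.
\end{lemma}

\begin{proof}
Let $\cL=\Delta_\Sigma+\e u\inn{\D u}{\D\,\cdot\,}$. From $\tr A=\e u\psi$ we get $\cL u=\e u$, and $\cL g=\sum_iD^2g(\tau_i,\tau_i)$ for every $g$ independent of $x_{n+1}$. The identity $\Delta_\Sigma\nu=-\D\tr A-|A|^2\nu$ gives
\begin{align}\label{eq:Lnu}
\cL\nu=-|A|^2\nu-\e\psi\D u,\qquad\text{so}\qquad\cL\psi\le-|A|^2\psi.
\end{align}

Since $m=s^2+(\beta\omega)^2$, \eqref{eq:beta} and \eqref{eq:small} imply
\begin{align}\label{eq:m}
|Dm|\le C\sqrt\phi,\qquad D^2m\ge-C\sqrt\phi\,I.
\end{align}
Applying $\cL$ to $m=1-|Z|^2$, we find
\begin{align*}
\inn{\nu}{\cL Z}=\inn{\nu+Z}{\cL Z}+\tfrac12\cL m+\sum_i|D_{\tau_i}Z|^2\ge|S|^2-C\sqrt\phi.
\end{align*}
Together with \eqref{eq:Lnu}, this yields
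\begin{align}\label{eq:Lphi}
\cL\phi+|A|^2\phi\ge|A|^2-\psi-2A_{ij}S_{ij}+\inn{\nu}{\cL Z}-C\de\ge|E|^2-C\sqrt\phi.
\end{align}
At the maximum point, $\D\log\psi=\D\log\phi+K\D u$, and hence
\begin{align*}
0\ge\cL P=\frac{\cL\phi}{\phi}-\frac{\cL\psi}{\psi}+\frac{2K}{\phi}\inn{\D\phi}{\D u}+K^2|\D u|^2+K\e u.
\end{align*}
Now \eqref{eq:int} follows from \eqref{eq:Lnu}, \eqref{eq:Lphi}, and $\de\le C\sqrt\phi$.

Write $Z_j=\inn{Z}{\tau_j}$. Then $\D_i\phi=-E_{ij}Z_j+\inn{Y}{\tau_i}$, where $Y\in\R^{n+1}$ is defined by
\begin{align*}
\inn{Y}{\xi}=\inn{\nu+Z-Z^\top}{D_\xi Z}+\tfrac12D_\xi m+L\de D_\xi d.
\end{align*}
We have $\inn{Y}{e}=0$, and $|Y|\le C\sqrt\phi$ by \eqref{eq:small} and \eqref{eq:m}. Therefore
\begin{align}\label{eq:cross2}
\inn{\D\phi}{\D u}=-E_{ij}\D_iu\,Z_j-\psi\inn{Y}{\nu},
\end{align}
and \eqref{eq:cross} follows from \eqref{eq:small}.

If $\de=1$, then $C^{-1}\le\phi\le C$ and $|\D\phi|\le C(|E|+1)$. At the maximum point,
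\begin{align*}
A_{ij}\D_iu=-\psi(\D_j\log\phi+K\D_ju),\qquad S_{ij}\D_iu=-\psi\inn{D_\nu Z}{\tau_j}.
\end{align*}
Substituting these into \eqref{eq:cross2} gives the last assertion.
\end{proof}

We return to $\theta=\de a$, and write $D_{\pa\Om}$ for the tangential gradient on $\pa\Om$.

\begin{proposition}\label{prop:grad}
There are $\de_1,K,C>0$, depending only on $\Om$ and $a$, with the following property. For $0<\de<\de_1$ and $0<\e\le R^{-2}$, problem \eqref{eq:approx} with $\beta=\cos\theta$ has a smooth solution $u$, and $v=e^{K(u-\max u)}$ satisfies
\begin{align}\label{eq:Lip}
|Dv|\le C/\de\quad\text{in }\bOm,\qquad|D_{\pa\Om}v|\le C\quad\text{on }\pa\Om.
\end{align}
\end{proposition}

\begin{proof}
For existence, we fix $\theta$ and $\e$, and use the continuity method with $\beta=t\cos\theta$, starting from $u=0$ at $t=0$. The linearized problem has an oblique boundary condition and zero order coefficient $-\e$, so it is invertible \cite[Section 6.7]{GT}. By Lemma \ref{lem:C0}, only a gradient bound is missing.

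The functions $t\cos\theta$ satisfy \eqref{eq:beta} with $1$ in place of $\de$ and with $\Lambda$ depending on $\theta$. Suppose that $W>K\ge2$ at a maximum point of $P$. This point is interior by Lemma \ref{lem:bdry}. Since $K\psi<1$ there, Lemmas \ref{lem:int} and \ref{lem:C0} give
\begin{align*}
0\ge C^{-1}|E|^2-C(|E|+K+1)+\tfrac34K^2,
\end{align*}
with $C=C(\Om,\theta)$. This is false for large $K$. For such $K$ we get $W\le CKe^{K\osc u}$ on $\bOm$, and existence follows.

For the uniform estimate we make a new choice of $K$. The function $\beta=\cos(\de a)$ satisfies \eqref{eq:beta} with $\Lambda$ independent of $\de$. At an interior maximum point of $P$, \eqref{eq:int}, \eqref{eq:cross}, and the bound $\e u\ge c_0/\de$ give
\begin{align*}
0\ge\frac{c_0K-C_1}{\de}-2K^2-C_1K,\qquad C_1=C_1(\Om,a).
\end{align*}
Let $K=(C_1+1)/c_0$. Then this inequality fails for $\de<\de_1(\Om,a)$. Hence $P$ attains its maximum on the boundary, where $\phi=s^2$ and $W\le K/\de$. It follows that
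\begin{align*}
v\phi W\le C\de\quad\text{on }\bOm.
\end{align*}
Since $\phi\ge s^2/2$ and $|Dv|\le KvW$, we obtain the first bound in \eqref{eq:Lip}. On $\pa\Om$ the boundary condition gives $|D_{\pa\Om}u|\le sW=\phi W/s$, which proves the second.
\end{proof}

\section{The limit $\e\to0$ and eigenvalue estimates}\label{sec:eig}
Fix $\de<\de_1$. By Lemma \ref{lem:C0} and Proposition \ref{prop:grad}, there are $\e_j\to0$ and corresponding solutions $u_j$ such that
\begin{align*}
\e_j\max u_j\to\la_\de>0,\qquad e^{K(u_j-\max u_j)}\to v_\de\quad\text{uniformly on }\bOm.
\end{align*}
We fix one such sequence for each $\de$. Then $v_\de\ge0$, $\max v_\de=1$, and
\begin{align}\label{eq:vLip}
|v_\de(x)-v_\de(y)|\le C|x-y|\quad\text{for }x,y\in\pa\Om,
\end{align}
with $C$ independent of $\de$. Define
\begin{align*}
F_\de=\{x\in\bOm:v_\de(x)=0\}.
\end{align*}
If $F_\de$ is empty, then $u_j-\max u_j$ is bounded in $C^1$ by \eqref{eq:Lip}, and hence in every $C^m$. Consequently,
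\begin{align}\label{eq:empty}
F_\de=\emptyset\quad\Longrightarrow\quad(K^{-1}\log v_\de,\ \la_\de)\text{ solves \eqref{eq:main}}.
\end{align}

\begin{lemma}\label{lem:lower}
We have $\liminf_{\de\to0}\de\la_\de\ge H_*$. The same bound holds for the eigenvalues of any solutions of \eqref{eq:main} along a sequence $\de\to0$.
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be Lipschitz. If $\cB[u]=\cos\theta$, then the divergence theorem gives
\begin{align*}
\int_{\pa\Om}\chi\cos\theta=\int_\Om\frac{\inn{Du}{D\chi}+\chi Q[u]}{W}\le\int_\Om\sqrt{|D\chi|^2+\chi^2Q[u]^2}.
\end{align*}
Taking $\chi=1$ shows that an eigenvalue of \eqref{eq:main} is positive. Since $0<Q[u_j]\le\e_j\max u_j$, in both cases of the lemma we have
\begin{align}\label{eq:trace}
\int_{\pa\Om}\chi\cos\theta\le\int_\Om\sqrt{|D\chi|^2+\la^2\chi^2}.
\end{align}

Suppose that $\de\la\to\ell<\infty$ along a sequence. Fix $t>0$ and a smooth positive function $\eta$ on $\pa\Om$. Put $k=1/(t\de^2)$ and $\chi=(\eta\circ\Pi)(e^{-kd}-e^{-kd_0})_+$. In the collar,
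\begin{align*}
|D\chi|^2+\la^2\chi^2\le(k^2+\la^2+C)(\eta\circ\Pi)^2e^{-2kd},
\end{align*}
and the Jacobian of normal coordinates is $1-Hd+O(d^2)$. Hence \eqref{eq:trace} gives
\begin{align*}
\int_{\pa\Om}\eta\Big(1-\frac{\de^2a^2}{2}\Big)\le\Big(1+\frac{\la^2+C}{2k^2}\Big)\int_{\pa\Om}\eta\Big(1-\frac Hk+\frac{C}{k^2}\Big).
\end{align*}
We subtract $\int\eta$, divide by $\de^2$, and let $\de\to0$ to obtain $\int_{\pa\Om}\eta(a^2-2tH+t^2\ell^2)\ge0$. As $\eta$ is arbitrary, $2H\le a^2/t+t\ell^2$ on $\pa\Om$ for all $t>0$. Thus $H\le a\ell$.
\end{proof}

The upper bound uses the following boundary layer barrier, which we will also apply to subdomains of $\Om$.

\begin{lemma}\label{lem:layer}
Let $k,\eta>0$, and let $b\in C^\infty(\bOm)$ satisfy $H<kb$ on $\pa\Om$. Put
\begin{align*}
\rho=d+\de^{3/2}b,\qquad U=-\de^{1/2}\log\rho\quad\text{on }\bOm\cap\{\rho>0\}.
\end{align*}
Then, for small $\de$, we have $\de Q[U]\le k+C\de^{1/2}$ wherever $U$ is defined, and $\cB[U]>\cos(\de(b+\eta))$ on $\pa\Om\cap\{b>0\}$. The constant $C$ is independent of $\de$.
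\end{lemma}

\begin{proof}
On $\pa\Om$ we have $-\cM[d]=H<kb$. So there is $d_1>0$ such that, for small $\de$,
\begin{align*}
|D\rho|\ge\tfrac12,\qquad-\cM[\rho]\le kb\le k\de^{-3/2}\rho\quad\text{on }\{0\le d\le d_1\}.
\end{align*}
In this region the first claim follows from \eqref{eq:log}. On $\{d\ge d_1\}$ it holds because $|D^2U|\le C$.

On $\pa\Om\cap\{b>0\}$, the vector $(DU,1)$ is a positive multiple of $(N-\de^{3/2}Db,\ \de b)$. Its angle with $(N,0)$ is therefore at most $\de b+C\de^{3/2}$, and $\cB[U]$ is the cosine of this angle.
\end{proof}

\begin{proposition}\label{prop:peak}
As $\de\to0$, we have $\de\la_\de\to H_*$. Moreover, there are points $y_\de\in\pa\Om$ with $v_\de(y_\de)\ge\frac12$ and $(H/a)(y_\de)\to H_*$.
\end{proposition}

\begin{proof}
Given $k,\eta>0$, choose a positive $b\in C^\infty(\bOm)$ with $H_+/k<b<H_+/k+\eta$ on $\pa\Om$. The function $U$ of Lemma \ref{lem:layer} is then smooth on $\bOm$, and $\osc U\le C\de^{1/2}|\log\de|$.

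Fix a small $\de$, and let $x_j$ be a maximum point of $u_j-U$. Then $u_j(x_j)\ge\max u_j-\osc U$. Hence $\e_ju_j(x_j)\to\la_\de$, and $v_\de\ge\frac12$ at every limit point of $(x_j)$. By \eqref{eq:comp}, we have $\e_ju_j\le Q[U]$ at $x_j$ if $x_j\in\Om$, and $a<b+\eta$ at $x_j$ if $x_j\in\pa\Om$. So one of the following holds:
\begin{enumerate}[(a)]
\item $\de\la_\de\le k+C\de^{1/2}$;
\item there is $y\in\pa\Om$ with $v_\de(y)\ge\frac12$ and $H_+(y)\ge k(a(y)-2\eta)$.
\end{enumerate}
If $k>H_*$ and $\eta$ is small, then (b) is impossible. With Lemma \ref{lem:lower}, this proves $\de\la_\de\to H_*$. If $k<H_*$, then (a) is impossible for small $\de$. Let $y_\de$ maximize $H/a$ on $\pa\Om\cap\{v_\de\ge\frac12\}$. Since $k<H_*$ and $\eta>0$ are arbitrary, (b) shows that $(H/a)(y_\de)\to H_*$.
\end{proof}

\section{Traps}\label{sec:trap}
We first show that a failure of positivity for $v_\de$ produces a trap.

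\begin{lemma}\label{lem:zero}
If $\rho$ touches $F_\de$ at $x_0$, then $x_0\in\pa\Om$ and $\inn{D\rho}{N}\ge|D\rho|\cos\theta$ at $x_0$.
\end{lemma}

\begin{proof}
Suppose not. We subtract $|x-x_0|^4$ from $\rho$, choose a small closed ball $B$ centered at $x_0$, and then add a constant to $\rho$, so that
\begin{gather*}
\rho(x_0)>0,\qquad\rho<0\ \text{ on }F_\de\cap\pa B,\qquad D\rho\neq0\ \text{ and }\ \cM[\rho]>0\ \text{ on }B,\\
\inn{D\rho}{N}<|D\rho|\cos\theta\quad\text{on }B\cap\pa\Om.
\end{gather*}
The last set is taken to be empty if $x_0\in\Om$. Let $U=\sigma\log\rho$ on $V=\bOm\cap B\cap\{\rho>0\}$. By \eqref{eq:log} and Lemma \ref{lem:C0}, we can fix $\sigma>0$ so large that $Q[U]>\e_ju_j$ on $V$ for all $j$. Also $\cB[U]<\cos\theta$ on $V\cap\pa\Om$.

The function $u_j-\max u_j-U$ tends to $+\infty$ as $\rho\to0$, so it attains its minimum over $V$. By \eqref{eq:comp}, it does so on $\pa B$. The compact set $\bOm\cap\pa B\cap\{\rho\ge0\}$ is disjoint from $F_\de$, so this minimum is bounded below independently of $j$. Evaluating at $x_0$ gives $v_\de(x_0)>0$, a contradiction.
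\end{proof}

\begin{proposition}\label{prop:positive}
If $\Om$ is unobstructed, then $F_\de=\emptyset$ for all sufficiently small $\de$.
\end{proposition}

\begin{proof}
Otherwise, along a sequence $\de\to0$, the sets $F_\de$ are nonempty and converge in the Hausdorff distance to a closed set $F$. We may also assume that the points $y_\de$ of Proposition \ref{prop:peak} converge to a peak $y$.

Let $\rho$ touch $F$ at $x_0$. After subtracting $|x-x_0|^4$, the local maximum is strict, so $\rho$ touches $F_\de$ at points $x_\de\to x_0$. Passing to the limit in Lemma \ref{lem:zero}, we get $x_0\in\pa\Om$ and $\inn{D\rho}{N}\ge|D\rho|$ at $x_0$. Thus $F$ is a trap, and so $y\in F$.

Now take $\rho=-d-c|x-y|^2$ with $0<2(n-1)c<H(y)$. This function has a strict maximum over $\bOm$ at $y$, and $\cM[\rho](y)>0$. Hence it touches $F_\de$ at points $x_\de\to y$. These lie on $\pa\Om$ by Lemma \ref{lem:zero}. By \eqref{eq:vLip},
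\begin{align*}
\tfrac12\le v_\de(y_\de)-v_\de(x_\de)\le C|y_\de-x_\de|\to0,
\end{align*}
a contradiction.
\end{proof}

The next two lemmas describe how a trap meets $\pa\Om$. The first uses a Hopf barrier, in the spirit of the strong maximum principle of Solomon and White \cite{SW}.

\begin{lemma}\label{lem:spread}
Let $F$ be a trap, and let $G\subset\pa\Om$ be connected and relatively open, with $H\ge0$ on $G$. Then $G\subset F$ or $G\cap F=\emptyset$.
\end{lemma}

\begin{proof}
Otherwise there is a small closed geodesic ball in $G$ that meets $F$ at exactly one point $x_0$, lying on its boundary. Let $r$ be the geodesic distance from its center, and put $\zeta=e^{-Mr^2}-e^{-Mr(x_0)^2}$. For large $M$ we have $\Delta_{\pa\Om}\zeta(x_0)>0$. Extend $\zeta$ to be constant along normal lines. Then $D\zeta(x_0)\ne0$, $\Delta\zeta(x_0)>0$, and $D^2\zeta(Dd,Dd)=0$.

Fix a small closed ball $B$ centered at $x_0$. For $t>0$, let $x_t$ maximize $\rho_t=t\zeta-d$ on $F\cap B$. Since $\rho_t(x_t)\ge0$, every limit point of $x_t$ as $t\to0$ lies in $F\cap\pa\Om\cap\{\zeta\ge0\}$. Hence $x_t\to x_0$. By \eqref{eq:d},
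\begin{align*}
\cM[\rho_t]=-\Delta d+t\Delta\zeta+O(t^2)>0\quad\text{at }x_t
\end{align*}
for small $t$. Thus $\rho_t$ touches $F$ at $x_t$. So $x_t\in\pa\Om$, and $D\rho_t=N+tD\zeta$ is parallel to $N$ there. This is impossible, since $D\zeta(x_t)$ is tangential and nonzero.
\end{proof}

\begin{lemma}\label{lem:Sard}
If $\rho$ touches a trap $F$ at $x_0$, then $\cM[\rho]\le H|D\rho|$ at $x_0$. In particular, every trap meets $\{H>0\}$.
\end{lemma}

\begin{proof}
We may assume that $\rho$ is smooth near a closed ball $B$ centered at $x_0$, and that $x_0$ is its only maximum point on $F\cap B$. For $\xi\in\R^n$, let $X(\xi)$ be the set of maximum points of $\rho_\xi=\rho+\inn{\xi}{\cdot}$ on $F\cap B$. These sets shrink to $x_0$ as $\xi\to0$. So, for small $\xi$, the function $\rho_\xi$ touches $F$ at every $x\in X(\xi)$. Hence $x\in\pa\Om$ and
\begin{align*}
\xi=\Xi(x,t):=tN(x)-D\rho(x)\quad\text{for some }t>0.
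\end{align*}

The map $\Xi$ is a smooth map between $n$-dimensional manifolds, and it is proper on $(\pa\Om\cap B)\times\R$. By Sard's theorem, it has regular values arbitrarily close to $0$. On a small open ball $V$ about such a value, all preimages in $(\pa\Om\cap B)\times\R$ are given by finitely many smooth local inverses $(x_i,t_i)$. The sets $\{\xi\in V:x_i(\xi)\in X(\xi)\}$ are closed in $V$ and cover $V$, so one of them has an interior point $\xi$.

Since $x_i:V\to\pa\Om$ is an open map, $F$ contains a neighborhood of $x=x_i(\xi)$ in $\pa\Om$. Therefore $\rho_\xi|_{\pa\Om}$ has a local maximum at $x$, and
\begin{align*}
0\ge\Delta_{\pa\Om}\rho_\xi=\cM[\rho_\xi]-H|D\rho_\xi|\quad\text{at }x.
\end{align*}
Letting $\xi\to0$ proves the inequality. For the last assertion, take $z\notin\bOm$ and note that $|x-z|^2$ touches $F$ at a point farthest from $z$.
\end{proof}

Finally, we show that a trap can be made smooth and strict by perturbing the domain. The use of $-\log\dist$ follows the theory of $p$-plurisubharmonic functions of Harvey and Lawson \cite{HL}.

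\begin{proposition}\label{prop:dense}
If $\Om$ is not unobstructed, then it is a $C^\infty$ limit of strictly obstructed domains.
\end{proposition}

\begin{proof}
Let $F$ be a trap that misses a peak $y$. We make an arbitrarily small perturbation of $\Om$, in a ball about $y$ disjoint from $F$, that keeps $y$ on the boundary and increases $H(y)$. Then $F$ is still a trap. So we may assume that $F$ contains no peak.

Let $r=\dist(\cdot,F)$. By Lemma \ref{lem:spread}, the set $\Gamma=F\cap\{H>0\}$ is open in $\pa\Om$. On the open set
\begin{align*}
\mathcal E=\{z+tN(z):z\in\Gamma,\ 0<t<d_0\}
\end{align*}
we have $r=\dist(\cdot,\bOm)=t$, so $r$ is smooth there. Define $\eta(z+tN(z))=H(z)/t$ on $\mathcal E$, and $\eta=0$ elsewhere. Since $H$ vanishes on the relative boundary of $\Gamma$, the function $\eta$ is continuous on $\{0<r<d_0\}$.

\emph{Step 1.} We claim that, for every linear hyperplane $T$,
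\begin{align}\label{eq:psh}
\tr_TD^2(-\log r)\ge-\eta\quad\text{on }\{0<r<d_0\}
\end{align}
in the sense of distributions. The function $-\log r$ is locally semiconvex there. By Alexandrov's theorem, it suffices to check \eqref{eq:psh} at a point $x$ where $r$ has a second order Taylor expansion.

Let $z\in F$ be nearest to $x$, and put $r_0=r(x)$ and $\xi=(x-z)/r_0=Dr(x)$. Choose an orthonormal basis $e_1,\dots,e_{n-1}$ of $\xi^\perp$ and $\vartheta\in[0,\pi/2]$ so that $T$ is spanned by
\begin{align*}
\cos\vartheta\,e_1+\sin\vartheta\,\xi,\quad e_2,\ \dots,\ e_{n-1}.
\end{align*}
Let $J$ be a linear map of $\R^n$ taking $e_1,\dots,e_{n-1}$ to these vectors. For $c>0$, let $g$ be the second order Taylor polynomial of $r$ at $x$ minus $c|\cdot-x|^2$, so that $g\le r$ near $x$. The function
\begin{align*}
\rho(z+\zeta)=g(x+J\zeta)-|x+J\zeta-(z+\zeta)|
\end{align*}
vanishes at $z$ and is nonpositive on $F$ near $z$. Moreover,
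\begin{align*}
D\rho(z)=\xi,\qquad\cM[\rho](z)=\tr_TD^2g-\frac{(1-\cos\vartheta)^2}{r_0}.
\end{align*}
If $\cM[\rho](z)>0$, then Definition \ref{def:trap} and Lemma \ref{lem:Sard} give $z\in\Gamma$, $\xi=N(z)$, and $\cM[\rho](z)\le H(z)$. So in all cases $\cM[\rho](z)\le r_0\eta(x)$. Letting $c\to0$, we obtain at $x$
\begin{align*}
\tr_TD^2(-\log r)=\frac{\sin^2\vartheta}{r_0^2}-\frac{\tr_TD^2r}{r_0}\ge\frac{\sin^2\vartheta-(1-\cos\vartheta)^2}{r_0^2}-\eta\ge-\eta.
\end{align*}

\emph{Step 2.} On $\{r<d_0\}$ let $\Phi=|x|^2-\log r$, with $\Phi=+\infty$ on $F$. For large $M$, the set $\mathcal A=\{|\Phi-M|\le2\}$ is compact in $\{0<r<d_0\}$. Choose $\chi\in C_c^\infty(\mathcal E)$ with $0\le\chi\le1$ and $\chi=1$ on $\mathcal A\cap\{\eta\ge1\}$. Let $\Phi_i$ be mollifications of $\Phi$, lowered by constants tending to zero so that $\Phi_i\le\Phi$ on $\mathcal A$.

Since $\Phi$ is smooth on $\mathcal E$, we have $\chi(\Phi-\Phi_i)\to0$ in $C^2$. By \eqref{eq:psh}, for large $i$ the smooth function $\Psi=\Phi_i+\chi(\Phi-\Phi_i)$ satisfies, on $\mathcal A$,
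\begin{align*}
\Phi-\tfrac12\le\Psi\le\Phi,\qquad\Psi=\Phi\ \text{ where }\eta\ge1,\qquad\tr_TD^2\Psi\ge\tfrac32-\eta\ \text{ for all }T.
\end{align*}
Pick a regular value $M'\in(M-1,M+1)$ of $\Psi$. Let $\Om'$ be a component of the open set $\{\Phi>M+2\}\cup\{x\in\mathcal A:\Psi>M'\}$. It is a smooth domain with boundary in $\{\Psi=M'\}$, and it is contained in
\begin{align*}
\Om_M=\big\{x:\dist(x,\bOm)<\min\{d_0,e^{|x|^2-M'}\}\big\}.
\end{align*}
By the implicit function theorem, $\Om_M\to\Om$ smoothly as $M\to\infty$.

At a point of $\pa\Om'$ where $\eta\ge1$, we have $\dist(x,\bOm)=r=e^{|x|^2-M'}$, so this point is not in $\Om_M$. Hence $\eta\le1$ on the closure of $\pa\Om'\cap\Om_M$. There the mean curvature of $\pa\Om'$ equals $-\cM[\Psi]/|D\Psi|<0$. Finally, as $M\to\infty$, the set $\Om'$ lies in arbitrarily small neighborhoods of $F$, while the peaks of $\Om_M$ accumulate only at peaks of $\Om$. Thus $\Om_M$ is strictly obstructed for large $M$.
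\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:2}}\label{sec:pf}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Part (i) follows from Proposition \ref{prop:positive}, \eqref{eq:empty}, and Proposition \ref{prop:peak}.

For (ii), let $\Om'$ be as in Definition \ref{def:trap}, with outward normal $N'$ and mean curvature $H'$. Note that $N'=N$ on $\pa\Om'\cap\pa\Om$. If $\rho$ touches $\overline{\Om'}$ at $x$, then $x\in\pa\Om'$, $D\rho=|D\rho|N'$, and $0<\cM[\rho]\le H'|D\rho|$ at $x$. This forces $x\in\pa\Om$. So $\overline{\Om'}$ is a trap that contains no peak, and $\Om$ is not unobstructed.

Near a point of $\pa\Om'$ outside the closure of $\pa\Om'\cap\Om$, the two boundaries coincide. Hence $H'<H_*a$ on all of $\pa\Om'$, and we can choose $0<k<H_*$ with $H'<ka$ there. For small $\eta>0$, the function $b=H'/k+\eta$ satisfies
\begin{align*}
b+\eta\le a\quad\text{on }\pa\Om',\qquad b<0\quad\text{on }\pa\Om'\cap\Om.
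\end{align*}
Extend $b$ smoothly, and let $\rho$ and $U$ be given by Lemma \ref{lem:layer} for the domain $\Om'$.

Suppose that $(w,\la)$ solves \eqref{eq:main} with $\de$ small. The function $w-U$ tends to $-\infty$ as $\rho\to0$, so it attains its maximum over $\overline{\Om'}\cap\{\rho>0\}$ at some point $x$. If $x\in\pa\Om'$, then $b(x)>0$, so $x\in\pa\Om$. In that case \eqref{eq:comp} gives $\cB[w]\ge\cB[U]>\cos\theta$ at $x$, which is false. Thus $x\in\Om'$, and $\de\la\le k+C\de^{1/2}$. By Lemma \ref{lem:lower}, this cannot happen along a sequence $\de\to0$.

For (iii), let $\mathcal S$ be the set of strictly obstructed domains. It is open, because the strict inequalities on compact sets that define it persist when a diffeomorphism close to the identity is applied to both $\Om$ and $\Om'$. By Proposition \ref{prop:dense}, a domain covered by neither (i) nor (ii) lies in $\overline{\mathcal S}\setminus\mathcal S$. This is the boundary of an open set, so it is closed and nowhere dense.
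\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $H\ge0$, then $\pa\Om$ is connected. Indeed, on an inner boundary component we would have $H<0$ at a point farthest from the origin. Let $G=\pa\Om$ in this case, and $G=\{H>0\}$ in the other. Every trap meets $G$ by Lemma \ref{lem:Sard}, and then contains $G$ by Lemma \ref{lem:spread}. All peaks lie in $G$, so $\Om$ is unobstructed. Existence and \eqref{eq:speed} follow from Theorem \ref{thm:2}, uniqueness from Proposition \ref{prop:unique}, and convergence of the flow from \cite[Theorem 1.1]{CHHL}.

Now assume $H>0$. By Evans and Spruck \cite[Section 7.3]{ES}, the arrival time is the unique continuous viscosity solution of
\begin{align}\label{eq:arrival}
-\cM[T]=1\quad\text{in }\Om,\qquad T=0\quad\text{on }\pa\Om.
\end{align}
It suffices to consider a sequence $\de\to0$ along which the points $y_\de$ converge. Write $\la=\la_\de$, $w=K^{-1}\log v_\de$, and $m_\de=\min_{\pa\Om}w$. We claim that $m_\de$ is bounded.

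By \eqref{eq:vLip}, there is a fixed nonempty open set $V\subset\pa\Om$ on which $w\ge-C$ for small $\de$. Choose $\zeta\in C^\infty(\pa\Om)$ with no critical point outside $V$. Such a function is obtained by moving the critical points of a Morse function into $V$ by a diffeomorphism. In the collar, let
\begin{align*}
U=-M_1\la d+M_2\,\zeta\circ\Pi,\qquad\text{where }M_1\min H\ge2\text{ and }M_1d_0\ge R^2+1.
\end{align*}
Since $\la\tan\theta$ is bounded, we can fix $M_2$ so that $M_2|D_{\pa\Om}\zeta|>M_1\la\tan\theta$ on $\pa\Om\setminus V$. Then $\cB[U]<\cos\theta$ on this set. By \eqref{eq:d}, $Q[U]\ge2\la-C>\la$ for small $\de$.

Since $Q[\la|x|^2]>\la$, the function $w-\la|x|^2$ attains its minimum on $\pa\Om$, and so $w\ge m_\de-\la R^2$. Hence $w-U\ge m_\de+\la-C$ on $\{d=d_0\}$, while $\min_{\pa\Om}(w-U)\le m_\de+C$. By \eqref{eq:comp}, for small $\de$ the minimum of $w-U$ over the collar is therefore attained in $V$. This gives $m_\de\ge-C$, as claimed.

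By the claim and \eqref{eq:Lip}, $|Dw|\le C/\de$ on $\pa\Om$. The same bound holds in $\Om$, because the directional derivatives of $w$ satisfy the maximum principle. Thus the functions $T_\de=-w/\la$ are uniformly Lipschitz and tend to $0$ on $\pa\Om$. They solve
\begin{align*}
-\Delta T_\de+\frac{D^2T_\de(DT_\de,DT_\de)}{\la^{-2}+|DT_\de|^2}=1.
\end{align*}
As $\la\to\infty$, every subsequential limit is a viscosity solution of \eqref{eq:arrival}, and so equals the arrival time.
\end{proof}

\begin{example}\label{ex}
Let $a\equiv1$ and $\Om=B_r(0)\setminus\overline O$, where $O$ is a smooth bounded domain with connected boundary and $r$ is large. If $O$ is mean convex, then $\{H>0\}=\pa B_r(0)$, and Theorem \ref{thm:main} applies. If it is not, then all peaks lie on $\pa O$. The shell $\Om'=\{r/2<|x|<r\}$ then shows that $\Om$ is strictly obstructed, so \eqref{eq:main} has no solution for small $\de$.

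For $n=2$, let $O$ be bounded by the curve with polar radius $4+3\cos t$. Its curvature has the sign of $34+36\cos t$. For $n\ge3$, let $O=\{(|x'|-3)^2+x_n^2<4\}$, where $x=(x',x_n)$. At $|x'|=3+2\cos t$, its mean curvature has the sign of $3+2(n-1)\cos t$. In both cases the mean curvature of $\pa O$ is negative on a nonempty connected set. Hence the subset $\{H>0\}$ of $\pa\Om$ has exactly two components.
\end{example}

\end{document}
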